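# A short proof that resentful agents reach a stable partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer, Bullinger and Kerkmann proved that the strict core, core and individual stability dynamics of a hedonic game converge when agents resent those who leave them. We derive this theorem from one chain of inequalities about one agent, with no potential function and no case distinction. The same chain proves the individually rational version. A short lemma then gives their two convergence theorems for Nash deviations under resent and appreciation. We also show that enemy monotonicity cannot be dropped from the main theorem, which answers a question in their paper.

## 1. Known results and what is new

The main theorem of Boehmer, Bullinger and Kerkmann [1, Theorem 3.1] is the following. Definitions are in Section 2.

> **Theorem 1.** The SCS, CS and IS dynamics converge for resentful agents whose aggregation functions satisfy aversion to enemies and enemy monotonicity.

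The simplest proofs I know are the two arguments in [1]. Numbering and comparisons refer to the arXiv version; I have not compared the text of the journal version. Both arguments first wait until agents are left only by their enemies.

- The proof of [1, Theorem 3.1] shows that every later step is a Pareto improvement. It attaches to each agent the family of all coalitions that she currently prefers to her own. An analysis of three cases shows that these families shrink, and the sum of their sizes serves as a potential.
- The individually rational version [1, Theorem 3.2] has a separate proof, which could be adapted to Theorem 1. It uses a lemma on recurring deviations. It then follows an agent, by cases, through every step between two occurrences of the same deviation.

**The simplification.** We look at an agent only at the moments when she herself deviates. All departures from her coalition between two such moments can be accounted for at once, using the valuations she held at the first moment. The result is the chain (1) below. It makes the Pareto argument, the families of preferred coalitions, the potential, the recurrence lemma and the case analyses unnecessary. It also proves both versions of the theorem (Section 3).

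**Further results.**

- Section 4 shows that every infinite Nash execution contains a run-and-chase pair. Theorems 3.3 and 4.5 of [1], which have separate long proofs there, each follow in a few lines. Thus all four theorems behind the convergence entries of [1, Table 1] are reproved.
- Section 5 shows that Theorem 1 is false without enemy monotonicity. This was left open in [1, Section 3.1].

**Credit.** Several ideas come from [1]: waiting until only enemies leave, aiming to show that an agent gains at most once from each coalition, and comparing two visits to a coalition by enemy monotonicity. So does the observation in Section 4 that an agent leaves exactly the coalition she entered. No result of [1] is used in the proofs below.

## 2. The model

There is a set $N$ of $n$ agents, partitioned into coalitions. Agent $i$ has a valuation vector $u_i\in\mathbb Q^N$. Another agent $j$ is her *friend* if $u_i(j)>0$ and her *enemy* if $u_i(j)<0$. She gives a coalition $C\ni i$ the value $A_i(C,u_i)\in\mathbb Q$, where $A_i$ is her *aggregation function*. The coalition is *individually rational* (IR) for her if $A_i(C,u_i)\ge A_i(\{i\},u_i)$.

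Agents outside a coalition play no role in its value:

- **Locality.** $A_i(C,v)$ depends only on $C$ and the restriction of $v$ to $C$.

This convention is implicit in [1]. The proof of Theorem 3.1 there uses it in the equality $u_i^{t+1}(\pi^{t+1})=u_i^t(\pi^{t+1})$, and the proofs of Theorems 3.2 and 3.3 use it too. Section 5 shows that Theorem 1 is false without it. We assume it everywhere except in that section.

The axioms of [1] are as follows.

- **Aversion to enemies (ATE).** $A_i(C,v)\le A_i(C\setminus\{j\},v)$ whenever $j\in C\setminus\{i\}$ and $v(j)<0$.
- **IR-ATE.** The same, required only when $C$ is IR for $i$ under $v$.
- **Enemy monotonicity (EM).** Lowering a negative coordinate of $v$ does not increase $A_i(C,v)$.
- **Enemy domination (ED).** For every $v$ and $j\ne i$ there is a constant $c$ with this property: if $w\le v$ and $w(j)\le c$, then no coalition containing $j$ is IR for $i$ under $w$.

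By repetition, ATE applies to deleting several enemies, and EM to lowering several negative coordinates.

**Deviations.** In a *group deviation*, the members of a set $C$ leave their coalitions and form the coalition $C$. A member *gains* if, under her current valuations, she values $C$ strictly more than her old coalition. The deviation is

- *strict core* (SCS) if no member loses and some member gains;
- *core* (CS) if all members gain.

In a *move*, one agent goes to another, possibly empty, coalition $D$, and *joins* each member of $D$. The move is

- *Nash* (NS) if the mover gains;
- *individual* (IS) if it is Nash and no member of $D$ loses;
- *contractual Nash* (CNS) if it is Nash and nobody she leaves behind loses.

A group deviation is IR if the new coalition is IR for all its members. A move is IR if the new coalition is IR for the mover.

**Dynamics.** A deviating agent *deserts* the former partners whom she leaves behind. A *resentful* agent $i$ lowers $u_i(j)$ by $1$ whenever $j$ deserts her. An *appreciative* agent $i$ instead raises $u_i(j)$ by $1$ whenever $j$ joins her. Valuations do not change otherwise.

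An *execution* is a sequence of deviations of a given type, starting from any partition and any valuations. The dynamics *converges* if there is no infinite execution.

An execution that cannot be continued ends in a stable partition, that is, one with no deviation of the given type. This also holds when only IR deviations are allowed. Indeed, if a deviation is not IR for some deviator, then going alone is an IR deviation of the same type for her.

Every CS deviation is an SCS deviation. An IS move of $j$ to $D$ is the SCS deviation of $D\cup\{j\}$, with the same desertions. So in Section 3 we regard all steps as SCS deviations.

## 3. The main theorem

**Proof of Theorem 1.** Some deviator gains in every step, so it suffices to show that each agent $i$ does so only finitely often. Write $A=A_i$. Her valuations change only by dropping by $1$, so from some time on none of her nonnegative valuations changes again.

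Let $C_1,C_2,\dots$ be the deviating groups that contain $i$ from then on, in order. Let $v_k$ be her valuation vector when $C_k$ forms. Until $C_{k+1}$ forms, her coalition can only shrink, say to $S_k\subseteq C_k$. The members of $C_k\setminus S_k$ deserted her in this interval, so they are enemies under $v_k$. The members of $S_k$ did not, so $v_k$ and $v_{k+1}$ agree on $S_k$. Hence

$$
A(C_k,v_k)\ \overset{\text{ATE}}{\le}\ A(S_k,v_k)\ \overset{\text{locality}}{=}\ A(S_k,v_{k+1})\ \overset{\text{SCS}}{\le}\ A(C_{k+1},v_{k+1}). \tag{1}
$$

If she gains when $C_\ell$ forms, then for every $k<\ell$, EM and (1) give

$$
A(C_k,v_\ell)\le A(C_k,v_k)<A(C_\ell,v_\ell),
$$

so $C_\ell\ne C_k$. Each gain therefore adds a new coalition to the list, and there are only finitely many coalitions. ∎

The individually rational version needs no second argument.

> **Theorem 2** [1, Theorem 3.2]. The individually rational SCS, CS and IS dynamics converge for resentful agents whose aggregation functions satisfy IR-ATE and EM.

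**Proof.** In an infinite execution, some agent $i$ gains infinitely often by forming a coalition that is IR for her. Run the proof above for $i$, starting the list with such a coalition.

By locality, $\alpha=A(\{i\},v_k)$ does not depend on $k$. Read the chain (1) from left to right for $k=1,2,\dots$, deleting one enemy at a time. It starts at a value of at least $\alpha$. Inductively, each deletion is from an IR coalition, so IR-ATE justifies it and the value stays at least $\alpha$. Thus (1) holds, and $i$ gains only finitely often, a contradiction. ∎

For IS moves, this proof uses individual rationality only for the mover, not for the agents she joins.

## 4. Nash moves

Say that $i$ *chases* $j$ if $i$ joins $j$ infinitely often and $j$ deserts $i$ infinitely often. Run-and-chase is the motivating example of [1]. The next lemma shows that it is present whenever Nash dynamics fails to converge. It applies to resentful and appreciative agents alike, and needs none of the four axioms.

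> **Lemma 3.** Suppose that $u_i(j)$ changes only when $j$ joins or deserts $i$. Then in every infinite execution of Nash moves, some agent chases another.

**Proof.** Suppose nobody chases anybody. Discard finitely many steps, so that each event "$i$ joins $j$" or "$i$ deserts $j$" occurs either never or infinitely often. Then

$$
\text{if $i$ ever joins $j$, then $j$ never deserts $i$.} \tag{2}
$$

In that case $j$ never joins $i$ either. Otherwise, by (2), neither would ever desert the other, and $i$ could join $j$ only once. So $u_i(j)$ is constant for every $j$ whom $i$ joins. By locality, each coalition that $i$ forms by a move has a constant value to her.

Take an agent $i$ who moves infinitely often, forming $C_1,C_2,\dots$. By (2), no member of $C_k$ deserts her. Also by (2), she cannot move while her coalition contains someone who has joined her. So the coalition she leaves at her next move is exactly $C_k$. The constant values of $C_1,C_2,\dots$ therefore increase strictly, which is impossible with finitely many coalitions. ∎

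> **Theorem 4** [1, Theorem 3.3]. The individually rational NS dynamics converges for resentful agents whose aggregation functions satisfy ED.

**Proof.** Otherwise some $i$ chases some $j$. Then $u_i(j)\to-\infty$, and no valuation rises. By ED, eventually no coalition containing $j$ is IR for $i$. But $i$ keeps joining $j$. ∎

> **Theorem 5** [1, Theorem 4.5]. The CNS dynamics converges for appreciative agents with additive aggregation, $A_i(C,v)=\sum_{j\in C\setminus\{i\}}v(j)$.

**Proof.** Otherwise some $i$ chases some $j$. Then $u_j(i)\to\infty$, and no valuation falls. Since $j$ keeps deserting $i$, the values of the coalitions she leaves are unbounded above. So are the values of the coalitions she enters.

Hence $j$ infinitely often joins some agent $k$ with $u_j(k)\to\infty$. By appreciation, $u_k(j)\to\infty$ as well. Once both valuations are positive and the two agents are together, neither can make a CNS move. So $j$ never joins $k$ again, a contradiction. ∎

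## 5. The hypotheses of Theorem 1 cannot be dropped

The proof of Theorem 1 uses ATE, locality and EM in one place each. It is noted in [1] that ATE cannot be dropped, because IS dynamics can cycle in anonymous hedonic games [2]. One example settles the other two hypotheses.

> **Proposition 6.** There are infinite SCS executions with seven resentful agents whose aggregation functions satisfy
>
> (a) ATE and locality;
>
> (b) ATE and EM, if locality is not required.

**Proof.** (a) The agents are $a_0,a_1,f_0,f_1,x_0,x_1,x_2$. Subscripts of $a$ and $f$ are read modulo $2$, and those of $x$ modulo $3$.

*Aggregation functions.* The $f$'s and $x$'s give every coalition the value $0$. Each $a_r$ uses the following function $A$. If $C$ contains none of her enemies, then $A(C,v)=0$. Otherwise, let $m\ge0$ be the minimum of $\lfloor-3v(j)\rfloor$ over her enemies $j\in C$. Let $z$ be the largest integer at most $m$ that has the same parity as her number of friends in $C$. Put

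$$
A(C,v)=-\frac1{z+2}.
$$

This function is local and takes values in $[-1,0]$. Deleting an enemy leaves the friends unchanged, and it either removes the last enemy or weakly raises $m$. So ATE holds.

*The execution.* Put $m_t=\lfloor (t+1)/2\rfloor$. Let $G_t$ consist of $a_t,x_t,x_{t+1}$, together with $f_t$ if $m_t$ is odd. Start from the partition

$$
\{a_0,x_0,x_1\},\quad\{a_1,x_2\},\quad\{f_0\},\quad\{f_1\}.
$$

The initial valuations are $u_{a_r}(f_r)=1$ for $r=0,1$ and $u_{a_{s-1}}(x_s)=-s/6$ for $s=1,\dots,6$. All others are $0$. In step $t=1,2,\dots$, the group $G_t$ deviates.

By induction, the following hold just before step $t$:

- Agent $a_{t-1}$ is in the coalition $G_{t-1}$, and $a_t$ is in the coalition $G_{t-2}\setminus\{x_{t-1}\}$.
- We have $u_{a_{s-1}}(x_s)=-s/6$ for $t\le s\le t+5$. The other valuations of $a_0$ and $a_1$ have their initial values.

Indeed, the only desertion of $a_0$ or $a_1$ in step $t$ is that $x_t$ deserts $a_{t-1}$. It changes the valuation $-t/6$ to $-(t+6)/6$.

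*Every step is an SCS deviation.* The only enemy in the old coalition of $a_t$ is $x_{t-2}=x_{t+1}$, whom she values at $-(t+1)/6$. Her enemies in $G_t$ are $x_{t+1}$ and $x_t=x_{t+3}$, and she values the latter at $-(t+3)/6$. So $m=m_t$ for both coalitions.

Her number of friends has the parity of $m_{t-2}=m_t-1$ in the old coalition, and the parity of $m_t$ in the new one. Thus $z$ rises from $m_t-1$ to $m_t$, and she gains. The other members of $G_t$ are indifferent.

(b) Replace $A$ by

$$
A'(C,v)=A(C,v)-\sum_{j\in N}\lfloor-3v(j)\rfloor .
$$

The new term does not depend on $C$. So ATE still holds, and the execution in (a) is still an SCS execution.

To check EM, lower a negative coordinate $v(j)$. If $\lfloor-3v(j)\rfloor$ does not change, neither does $A'$. Otherwise the sum rises by at least $1$, while $A$ rises by at most $1$. So $A'$ does not increase. ∎
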